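\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ep}{\epsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\ps}{\ \mathrm{ps}^{-1}}

\begin{document}

\title{THE $1/m_b$ TERM IN THE $B_s$ WIDTH DIFFERENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Browder, reporting work with Pakvasa, proposed obtaining $|V_{ts}/V_{td}|^2$ from the width difference $\Delta\Gamma_s$ \cite{Browder}. That method is now limited by the $1/m_b$ term of $\Delta\Gamma_s$, and within this term by the matrix element of one dimension-seven operator, $R_2$.

We calculate in closed form the nonfactorizable three-loop term of the heavy quark effective theory (HQET) sum rule for $R_2$ and its partner $R_3$. We also obtain the $O(\alpha_s)$ quark condensate term and the one-loop anomalous dimension of $R_2$. To our knowledge, such results existed only for operators of dimension six. The prediction for $\Delta\Gamma_s$ changes from $0.078\pm0.015\ps$ to $0.081\pm0.012\ps$. The correlators are exact at the stated order. The numbers rely in addition on quark-hadron duality, and their errors are estimates.

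\section{An Improved Input for Determining $|V_{td}/V_{ts}|^2$}

In present notation the relation of Ref.~\cite{Browder} is
\begin{equation}
\frac{\Delta\Gamma_s}{\Delta m_d}
=\left(\frac{\Delta\Gamma_s}{\Delta m_s}\right)_{\rm th}
\xi^2\,\frac{M_{B_s}}{M_{B_d}}\left|\frac{V_{ts}}{V_{td}}\right|^2 ,
\label{method}
\end{equation}
where $\xi$ measures $SU(3)$ breaking. Nierste, Reeck, Shtabovenko and Steinhauser \cite{NRSS} have completed the leading power of the first factor at next-to-next-to-leading order. The $1/m_b$ term is due to Beneke, Buchalla and Dunietz \cite{BBD}. In the basis of Ref.~\cite{LN}, with the coefficients in Eq.~(2.8) of Ref.~\cite{NRSS}, it is
\begin{equation}
\Delta\Gamma_s^{1/m}=\mathcal C\,
(3.47\,r_2-0.42\,r_0+0.84\,r_1-2.58\,\tilde r_1+0.03\,r_3-0.09\,\tilde r_3).
\label{power}
\end{equation}
Here $r_i=\langle R_i\rangle/(f_{B_s}M_{B_s})^2$, a tilde denotes crossed colour indices, and $\tilde r_2=-r_2$ has been used. The prefactor $\mathcal C=|V_{ts}V_{tb}|^2G_F^2m_b^2f_{B_s}^2M_{B_s}/12\pi$ equals $0.055\ps$ for $|V_{ts}V_{tb}|=0.042$ and the mass $4.48$ GeV used in Ref.~\cite{NRSS}. With $L=1-\gamma_5$, the operators containing derivatives are
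\begin{equation}
R_2=\frac{(\bar b\overleftarrow D_\rho\gamma^\mu LD^\rho s)(\bar b\gamma_\mu Ls)}{m_b^2},
\qquad
R_3=\frac{(\bar b\overleftarrow D_\rho LD^\rho s)(\bar bLs)}{m_b^2}.
\end{equation}
The HPQCD lattice results \cite{HPQCD} are $r_2=-0.18(7)$ and $r_0=-0.43(17)$. In Eq.~(\ref{power}) they produce an error of $0.014\ps$, which is most of the total error of $0.015\ps$ in Ref.~\cite{NRSS}.

Mannel, Pecjak and Pivovarov \cite{MPP} set up sum rules for $R_2$ and $R_3$. They found that the gluon and mixed condensates violate factorization by only 1--2\%, and they left the three-loop perturbative term open. For dimension six that term was calculated by Grozin, Klein, Mannel and Pivovarov \cite{GKMP} and by Kirk, Lenz and Rauh \cite{KLR}, whose sum rule framework we follow. Lin, Detmold and Meinel \cite{LDM} studied the dimension-six correlators in position space. Hovhannisyan and Nierste \cite{HN} calculated the mixing of $R_{2,3}$ into dimension-six operators in full QCD, but not their mixing among themselves.

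We put $R_+=(R_3+\tilde R_3)/2$, so that $R_3=R_+-R_2/4$ at this order, and define
\begin{equation}
r_2=-\frac23\left(\frac{M_{B_s}^2}{m_b^2}-1\right)B_2,\qquad
r_+=\left(\frac{M_{B_s}^2}{m_b^2}-1\right)B_+ .
\label{bag}
\end{equation}
Factorization corresponds to $B_2=B_+=1$. Let $a=\alpha_s(\mu)/4\pi$, let $\omega_c$ be the continuum threshold, and let $\kappa=-\pi^2\langle\bar ss\rangle/\omega_c^3$. For a static $b$ quark, with $m_s$ neglected in $B_i-1$, Section 3 gives the finite energy sum rule
\begin{equation}
B_i(\mu)=1+t_i\,a\left[\frac{c_i+\kappa\,d_i}{1+\kappa}
+\lambda_i\ln\frac{\mu}{2\omega_c}\right]
\label{result}
\end{equation}
with the coefficients
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
 & t_i&\lambda_i&c_i&d_i\\ \hline
R_2&-\frac23&8&\frac{3799}{210}-\frac{4\pi^2}{3}=4.93&\frac{69}{4}-\frac{2\pi^2}{3}=10.67\\
R_+&\frac13&\frac{32}{3}&\frac{14041}{630}-\frac{4\pi^2}{3}=9.13&\frac{2623}{108}-\frac{2\pi^2}{3}=17.71
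\end{array}
\label{table}
\end{equation}
The scheme is $\overline{\rm MS}$ in the form specified in Section 3.3. The forward matrix element of $R_2$ renormalizes multiplicatively, so with four light flavours
\begin{equation}
\frac{dB_2}{d\ln\mu}=-\frac{16}{3}\,aB_2,\qquad
B_2(\mu)=B_2(\mu_0)\left[\frac{\alpha_s(\mu)}{\alpha_s(\mu_0)}\right]^{8/25}.
\label{rge}
\end{equation}

We take $\omega_c=1.0\pm0.2$ GeV and $\kappa=0.15\pm0.10$. The central values correspond to $\langle\bar ss\rangle\simeq-(0.25\ {\rm GeV})^3$. In the lowest order two-point sum rule they give $\bar\Lambda=M_{B_s}-m_b=3\omega_c/[4(1+\kappa)]=0.65$ GeV. For the coupling we use $\alpha_s=0.47$, $0.35$, $0.30$, $0.224$ at $1$, $1.5$, $2$, $4.2$ GeV. With $\mu_0=1.5$ GeV, Eqs.~(\ref{result}) and (\ref{rge}) give
\begin{equation}
B_2(\mu_0)=0.937,\qquad B_2(4.2\ {\rm GeV})=0.81\pm0.08 .
\end{equation}
The error is the quadratic sum of the following estimates.
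\begin{center}
\begin{tabular}{lc}
$\mu_0$ between 1 and 2 GeV&0.03\\
variation of $\omega_c$&0.03\\
variation of $\kappa$, and the higher condensates of Ref.~\cite{MPP}&0.02\\
strange quark mass, taken as $(m_s/\bar\Lambda)(1-B_2)$&0.03\\
duality and higher orders, taken as the whole correction at $\mu_0$&0.05
\end{tabular}
\end{center}
For the mass in Eq.~(\ref{bag}) we adopt the conventional $4.70(10)$ GeV used in Ref.~\cite{HPQCD}. Then
\begin{equation}
r_2=-0.165\pm0.016_{\,B_2}\pm0.030_{\,m_b}\pm0.037_{\,\rm matching}
=-0.165\pm0.050 .
\label{r2}
\end{equation}

The last error is needed because the $O(\alpha_s/m_b)$ Wilson coefficients are unknown, and we have not calculated them. As in Ref.~\cite{HPQCD}, we assign a relative error equal to the coupling at the matching scale. Varying that scale by a factor of two in Eq.~(\ref{rge}) would give only $0.015$. Terms of order $1/m_b^2$ are omitted, as they are in Ref.~\cite{NRSS}.

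For the second operator we find $B_+(\mu_0)=1.07$, or $r_3(\mu_0)=0.37$. The lattice value at $m_b$ is $0.38(13)$. We do not evolve $R_+$, which can mix with an operator containing a spatial derivative. The $r_3$ and $\tilde r_3$ terms of Eq.~(\ref{power}) together amount to less than $0.001\ps$, so we replace only $r_2$.

This raises the prediction of Ref.~\cite{NRSS} by $0.003\ps$. The errors are now $0.0096\ps$ from $r_2$, $0.0039\ps$ from $r_0$, and $0.0066\ps$ from the remaining sources listed there. Hence
\begin{equation}
\Delta\Gamma_s=0.081\pm0.012\ps,\qquad
\left(\frac{\Delta\Gamma_s}{\Delta m_s}\right)_{\rm th}=(4.58\pm0.69)\times10^{-3}.
\end{equation}
With the measured $\Delta\Gamma_s=0.0781(35)\ps$ and $\xi=1.216(16)$, both as quoted in Ref.~\cite{NRSS}, and $\Delta m_d=0.507\ps$, Eq.~(\ref{method}) yields
\begin{equation}
|V_{td}/V_{ts}|=0.211\pm0.016_{\,\rm th}\pm0.005_{\,\rm exp}\pm0.003_{\,\xi}.
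\end{equation}
The lattice value of $r_2$ would give $0.208\pm0.020_{\,\rm th}$. The oscillation frequencies give $0.207\pm0.003$ and remain much more precise. The two determinations test different things, since $\Delta\Gamma_s$ comes from tree-level decays and $\Delta m_s$ from a top quark loop.

\section{Calculation of the Nonfactorizable Terms}

\subsection{Operators and correlator}

We work in Euclidean space with time direction $e$ and put $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$. In the static limit one $\bar b$ field creates a quark and the other annihilates an antiquark. Their derivatives are $\pm m_be_\rho$, with opposite signs. The light fields therefore enter $R_2$ and $R_+$ as
\begin{equation}
s\otimes D_0s-D_0s\otimes s .
\label{light}
\end{equation}
Because the fields anticommute, this is symmetric under the joint exchange of colour and spinor indices. The structure $\gamma^\mu L\otimes\gamma_\mu L$ is antisymmetric in the light spinor indices. Thus the light pair in $R_2$ has spin 0 and colour $\bar3$, while in $R_+$ it has colour 6 and spin 1. We label an operator by
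\[
\eta=4\,\vec S_1\cdot\vec S_2,\qquad t=T_1^cT_2^c ,
\]
so that $(\eta,t)=(-3,-\frac23)$ for $R_2$ and $(1,\frac13)$ for $R_+$. We shall need
\[
G_E=2\gamma_{0i}\otimes\gamma_{0i},\qquad
G_B=\gamma_{ij}\otimes\gamma_{ij},\qquad G=G_E+G_B .
\]
On two left-handed fields in four dimensions, $G_E=G_B=-2\eta$.

The static Feynman rules depend neither on the spin nor on the spatial momentum of the heavy quark, and massless QCD conserves chirality. A counterterm of $R_2$ therefore contains two left-handed $s$ fields and one derivative acting on them, coupled to angular momentum zero. By the Dirac equation this derivative can be taken to be $D_0$. The combination $s\otimes D_0s+D_0s\otimes s$ gives a total time derivative, which has no forward matrix element. The other combination is $R_2$ itself. This proves the multiplicative renormalization used in Eq.~(\ref{rge}).

The sum rule uses the correlator $K(\tau_1,\tau_2)$ of the operator at the origin with pseudoscalar currents at $y_1=-\tau_1e$ and $y_2=\tau_2e$. It consists of two heavy-light loops. The two Wick contractions are equal by the symmetry of (\ref{light}). Gluons that stay within one loop build up the product of two-point functions. Since $\bar hD_0s=\partial_0(\bar hs)$ for a static field $h$, these diagrams give $B_i=1$. What remains at order $\alpha_s$ is the exchange of one gluon between the loops. If $P$ projects on the colour of the light pair, its relative colour factor is ${\rm Tr}(P\,T^c\otimes T^c)/{\rm Tr}P=t$.

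We move the two $s$ fields to $x_1=-\delta e/2$ and $x_2=\delta e/2$ and join them to the origin by Wilson lines. The operator (\ref{light}) is then the Taylor coefficient of $\delta/2$. For the emission of one gluon these lines cancel the adjacent pieces of the heavy lines. Loop $j$ therefore carries the conserved current
\begin{equation}
J_{j\mu}(z)=S(x_j-z)\gamma_\mu S(z-y_j)S(x_j-y_j)^{-1}
-\int_{y_j}^{x_j}dz'_\mu\,\delta^4(z-z'),
\label{current}
\end{equation}
where $S(x)=\gamma\cdot x/(2\pi^2x^4)$. Up to normalization, and leaving out the factorizable corrections,
\begin{equation}
K_\delta=\frac{1+t\,a\,w}{(\tau_1-\delta/2)^3(\tau_2-\delta/2)^3},\qquad
a\,w=-g_s^2\int d^4z\,d^4z'\,\frac{J_{1\mu}(z)\otimes J_{2\mu}(z')}{4\pi^2(z-z')^2}.
\label{Kdelta}
\end{equation}

\subsection{Gluon exchange at finite separation}

For $\delta>0$, $w$ is finite in four dimensions. Massless propagators and the Maxwell interaction of conserved currents are conformally covariant. M\"obius maps of the time axis extend to conformal maps that do not rotate spinors on the axis. Hence $w$ depends only on the cross ratio
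\begin{equation}
\chi=\frac{\delta(\tau_1+\tau_2)}{(\tau_1+\delta/2)(\tau_2+\delta/2)} .
\end{equation}
We may choose $y_1\to-\infty$, $x_1=0$, $x_2=pe$ and $y_2=qe$, so that $\chi=p/q$. The first term of $J_{1\mu}$ becomes $-(z_\mu+z_\nu\gamma_{\nu\mu})/(2\pi^2z^4)$. Its $z_\mu$ part is a gradient and does not couple to $J_2$. The rest of $J_1$ generates the potential
\begin{equation}
A_\mu(z)=-\frac{z_\nu\gamma_{\nu\mu}}{8\pi^2z^2}
-\int_0^\infty\frac{d\tau\;e_\mu}{4\pi^2(z+\tau e)^2},
\label{potential}
\end{equation}
and $w=-16\pi^2\int d^4z\,A_\mu\otimes J_{2\mu}$.

Put $\ell=q-p$, $X=(z-x_2)^2$, $Y=(z-y_2)^2$, $r=|\vec z\,|$ and $u=(p-z_0)(z_0-q)$. Write $[f]=\int d^4z\,f/(X^2Y^2z^2)$. Averaging the Dirac numerators over the direction of $\vec z$ gives, for any antisymmetric $M$,
\begin{align}
T(p,q)\equiv\int d^4z\,\frac{e_\mu}{z^2}J_{2\mu}
&=-\frac{\ell^3}{2\pi^2}[u+r^2]+\frac1p-\frac1q,\label{T}\\
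\int d^4z\,\frac{z_\nu M_{\nu\mu}}{z^2}J_{2\mu}
&=-\frac{\ell^3}{2\pi^2}\Big\{\big[z_0(u-r^2)+\tfrac{p+q}{3}r^2\big]M_{0i}\gamma_{0i}
+\tfrac{\ell}{3}[r^2]M_{ij}\gamma_{ij}\Big\}.\label{TM}
\end{align}

These integrals are elementary. Collinearity implies $\ell z^2-qX+pY=pq\ell$, so partial fractions give
\[
\Phi\equiv\int\frac{d^4z}{XYz^2}=2\pi^2\left(\frac{L_1}{pq}+\frac{L_2}{q\ell}\right),
\qquad L_1=\ln\frac q\ell,\quad L_2=\ln\frac qp .
\]
We have $[u]=-\frac14\partial_p\partial_q\Phi$. We also have $(u-r^2)/(X^2Y^2)=-\frac14\partial X^{-1}\cdot\partial Y^{-1}$, and integration by parts gives
\[
\int d^4z\,\varphi\;\partial X^{-1}\cdot\partial Y^{-1}
=\frac12\int d^4z\,\frac{\partial^2\varphi}{XY}
+\frac{2\pi^2}{\ell^2}\big(\varphi(x_2)+\varphi(y_2)\big).
\]
The first term on the right is $-2\pi^2/(p^2q^2)$ for $\varphi=1/z^2$, and $(\partial_p+\partial_q)\Phi$ for $\varphi=z_0/z^2$. With $h_0=1/(pq\ell^2)-L_1/(p^2q^2)$ it follows that
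\begin{gather}
[u-r^2]=-\frac{\pi^2}{pq\ell^2},\qquad
[r^2]=\frac{\pi^2}{2}\left(h_0+\frac{(3q-p)L_2}{q^2\ell^3}\right),\nonumber\\
[z_0(u-r^2)]=-\frac{\pi^2}{2}\left((p+q)h_0-\frac{L_2}{q^2\ell}\right).
\end{gather}

Equations (\ref{potential})--(\ref{TM}) now give $w=w_0+\eta w_1$, with
\[
w_0=4\int_0^\infty d\tau\,T(p+\tau,q+\tau),\qquad
w_1=\frac{\ell^3}{\pi^2}\big[z_0(u-r^2)+\tfrac{3q-p}{3}r^2\big].
\]
From here on we set $q=1$ and $\ell=1-\chi$. The first expression is equivalent to $w_0(1)=0$ and
\[
w_0'(\chi)=-\frac4\chi+\frac{2\ell^2\ln\ell}{\chi^2}-\frac{2(3-\chi)\ln\chi}{\ell}.
\]
The complete exchange is therefore
\begin{align}
w_0&=-2(3+\chi)\ln\chi-\frac{2(1-\chi^2)}{\chi}\ln\ell
+4\Li(\chi)-4\Li(\ell)-\frac{2\pi^2}{3},\label{w0}\\
w_1&=-\frac23\left(\ell+\frac{\ell^3}{\chi}\ln\ell+(1+\ell+\ell^2)\ln\chi\right).\label{w1}
\end{align}

At small $\chi$,
\[
w=2-\tfrac{4\pi^2}{3}-(6+2\eta)\ln\chi+\chi\big(9-\eta-(6-2\eta)\ln\chi\big)+O(\chi^2\ln\chi).
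\]
Let $\sigma=1/\tau_1+1/\tau_2$, so that $\chi=\delta\sigma(1-\delta\sigma/2+\dots)$. Through first order in $\delta$,
\begin{align}
(\tau_1\tau_2)^3K_\delta={}&1+ta\left(2-\tfrac{4\pi^2}{3}-(6+2\eta)\ln\delta\sigma\right)\nonumber\\
&+\frac{3\delta\sigma}{2}\left\{1+ta\left(10-\tfrac{4\pi^2}{3}-\lambda\ln\delta\sigma\right)\right\},
\qquad\lambda=10+\tfrac23\eta .
\label{split}
\end{align}

\subsection{The local operators}

In $d=4-2\ep$ dimensions the small $\delta$ expansion has two regions \cite{BS}. Gluon momenta of order $1/\tau_j$ give the bare correlators of the local operators. Momenta of order $1/\delta$ give a one-loop coefficient, which we must subtract from Eq.~(\ref{split}).

In the second region the heavy lines are semi-infinite, and the light quarks enter through free solutions $\psi_j$ with momenta $p_j$. The Fourier transform of Eq.~(\ref{current}) gives this contribution as $t$ times
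\begin{equation}
g_s^2\int\frac{d^dk}{(2\pi)^d}\frac{e^{-ik_0\delta}}{k^2}\,
V_\mu(k,p_1)\psi_1(x_1)\otimes V_\mu(-k,p_2)\psi_2(x_2),
\label{hard}
\end{equation}
where $k_0$ means $k_0-i0$ and
\[
V_\mu(k,p)=\frac{\gamma\cdot(p+k)\,\gamma_\mu}{(p+k)^2}-\frac{e_\mu}{k_0}
=n_\mu+\frac{\Sigma_\mu}{k^2}+\frac{2p_\mu}{k^2}
-\frac{2p\cdot k\,(k_\mu+\Sigma_\mu)}{k^4}+O(p^2).
\]
The second form holds on shell, with $n_\mu=k_\mu/k^2-e_\mu/k_0$ and $\Sigma_\mu=k_\nu\gamma_{\nu\mu}$. Both are orthogonal to $k$.

Define $\NN=g_s^2\Gamma(1-\ep)\delta^{2\ep}/(16\pi^{d/2})$, which equals $a(\mu\delta e^{\gamma_E}/2)^{2\ep}$ up to $O(\ep^2)$. In units of $\NN/g_s^2$, the required Fourier transforms are
\begin{gather*}
\frac1{k^4}\to-\frac1\ep,\qquad
\frac1{k^2k_0^2}\to\frac{2}{\ep(1-2\ep)},\qquad
\frac{k_\mu k_\nu}{k^6}\to-\frac{\delta_{\mu\nu}+2\ep\,e_\mu e_\nu}{4\ep},\\
\frac{k_\mu}{k^6}\to\frac{i\delta\,e_\mu}{4\ep},\qquad
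\frac{k_\mu k_\nu k_\rho}{k^8}\to\frac{i\delta}{24\ep}
(\delta_{\mu\nu}e_\rho+\delta_{\mu\rho}e_\nu+\delta_{\nu\rho}e_\mu+2\ep\,e_\mu e_\nu e_\rho).
\end{gather*}
A further factor $1/k_0$ multiplies an entry of the first line by $-i\delta/(1+2\ep)$.

At $p_j=0$ the integrand is $-(n^2+\Sigma_\mu\otimes\Sigma_\mu/k^4)/k^2$, apart from terms odd in $\vec k$. It gives
\begin{equation}
H_6=\NN\left(\frac{G/4-3}{\ep}-4+\frac{G_E}{4}\right).
\label{H6}
\end{equation}
The part of the integrand linear in $p=p_2$ is
\[
\frac{2n\cdot p}{k^4}-\frac{2p\cdot k}{k^6}\,1\otimes n\cdot\Sigma
+\frac{2}{k^6}\,p\cdot\Sigma\otimes1-\frac{2p\cdot k}{k^8}\,\Sigma_\mu\otimes\Sigma_\mu .
\]
Using $p_i\gamma_{i0}\psi_2=p_0\psi_2$ in the second term, the four terms give $i\delta\NN$ times
\[
p_0\Big(4-\frac{3}{2\ep}\Big),\qquad p_0\Big(\frac1{2\ep}-1\Big),\qquad
\frac{p_i\gamma_{0i}\otimes1}{2\ep},\qquad
-\frac{p_0G+\Xi}{12\ep}-\frac{p_0G_E}{12},
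\]
where $\Xi=p_\nu(\gamma_{\nu\mu}\otimes\gamma_{0\mu}+\gamma_{0\mu}\otimes\gamma_{\nu\mu})$. Expanding $\psi_2(x_2)$ about the origin adds $(i\delta p_0/2)H_6$. The coefficient of $i\delta/2$, which is $p_0$ at tree level, thus receives
\begin{equation}
H_7=\NN\left\{\frac Z\ep+p_0\Big(2+\frac{G_E}{12}\Big)\right\},\qquad
Z=p_0\Big(\frac G{12}-5\Big)+p_i\gamma_{0i}\otimes1-\frac\Xi6 .
\label{H7}
\end{equation}
The $p_1$ term is the mirror image with the opposite sign, as it is at tree level.

The poles in Eqs.~(\ref{H6}) and (\ref{H7}) are opposite to those of the bare local operators. We subtract them with their Dirac structures as written, and use four-dimensional identities only afterwards. This is the open-index prescription of Kr\"ankl and Manashov \cite{KM}, and it preserves Fierz relations.

In the correlator $\psi_2(z)=S(z-y_2)$, for which $p_i\psi_2=\frac13\gamma_{0i}\,p_0\psi_2$ on the axis. Hence $p_i\gamma_{0i}\otimes1=p_0G_E/6$ and $\Xi=p_0(2G_E+G_B)/3$, and
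\[
Z=p_0\left(\frac{5G_E+G_B}{36}-5\right)=-\frac\lambda2\,p_0 .
\]
The $\ln\delta$ terms of $H_6$ and $H_7$ are then exactly those of Eq.~(\ref{split}), which were found independently. After the subtraction, the renormalized correlators without and with the derivative are $(1+taF_6)/(\tau_1\tau_2)^3$ and $3\sigma(1+taF_7)/(\tau_1\tau_2)^3$, where
\begin{align}
F_6&=6-\frac{4\pi^2}{3}+\frac\eta2-(6+2\eta)\LL,\label{F6}\\
F_7&=8-\frac{4\pi^2}{3}+\frac\eta6-\lambda\LL,\qquad
\LL=\ln\frac{2\sigma e^{-\gamma_E}}{\mu}.\label{F7}
\end{align}
Equation (\ref{F7}) is the three-loop result. Its $\mu$ dependence, with $t\lambda=-16/3$ for $R_2$, gives Eq.~(\ref{rge}).

\subsection{The quark condensate}

The condensate adds a multiple of the unit matrix to $S$. A free loop becomes $\tau^{-3}+\vartheta$, with $\vartheta=-\pi^2\langle\bar ss\rangle/6$. If the condensate is in loop 1, the first term of Eq.~(\ref{current}) is replaced by $S(x_1-z)\gamma_\mu+\gamma_\mu S(z-y_1)$.

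The potential is then a sum of two copies of Eq.~(\ref{potential}). One is centred at $x_1$. The other is centred at $y_1$ and has the sign of its line term reversed. No new integral is needed, and the exchange is
\[
w\Big(\frac{\delta}{\tau_2+\delta/2}\Big)
+\bar w\Big(\frac{\tau_1+\delta/2}{\tau_1+\tau_2}\Big),\qquad\bar w=-w_0+\eta w_1 .
\]
The first term is the case $\tau_1=\infty$ of the preceding calculation. The second is regular at $\delta=0$. The condensate term for the operator (\ref{light}) is therefore
\begin{equation}
\frac{3\vartheta}{\tau_2^4}\Big\{1+ta\big(F_7|_{\sigma=1/\tau_2}+U\big)\Big\}+(1\leftrightarrow2),
\qquad U=\bar w(\chi)+\frac\ell3\,\bar w'(\chi),
\label{cond}
\end{equation}
where now $\chi=\zeta/(1+\zeta)$, $\ell=1/(1+\zeta)$ and $\zeta=\tau_1/\tau_2$.

\subsection{Integration over the duality region}

Write $K=\int d\omega_1d\omega_2\,e^{-\omega_1\tau_1-\omega_2\tau_2}\rho(\omega_1,\omega_2)$, and let $I[K]$ be the integral of $\rho$ over $0\le\omega_{1,2}\le\omega_c$. The duality assumption \cite{MPP,GKMP} equates $I[K]$ with the ground state contribution. Then $B_i-1$ is the ratio of the nonfactorizable to the factorizable part of $I[K]$, which we expand to first order in $a$. For powers,
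\begin{equation}
I[\tau_1^{-\alpha}\tau_2^{-\beta}]=\frac{\omega_c^{\alpha+\beta}}{\Gamma(1+\alpha)\Gamma(1+\beta)} .
\label{powers}
\end{equation}
The lowest order perturbative and condensate terms give $\omega_c^7/24$ and $\vartheta\omega_c^4/4$. They are in the ratio $1:\kappa$, which accounts for the weights in Eq.~(\ref{result}).

By the convolution theorem, continued analytically in $\nu$, the density of $(\tau_1+\tau_2)^\nu(\tau_1\tau_2)^{-m}$ is
\begin{equation}
\int_0^{\min(\omega_1,\omega_2)}d\omega\,
\frac{\omega^{-\nu-1}\{(\omega_1-\omega)(\omega_2-\omega)\}^{m-1}}{\Gamma(-\nu)\Gamma(m)^2}.
\label{density}
\end{equation}
Since $I[K]$ is the density of $K/(\tau_1\tau_2)$ at $\omega_1=\omega_2=\omega_c$,
\[
I\left[\frac{\sigma^\nu}{(\tau_1\tau_2)^3}\right]
=\frac{\omega_c^{6+\nu}\,\Gamma(7+2\nu)}{\Gamma(4+\nu)^2\,\Gamma(7+\nu)} .
\]
Differentiation at $\nu=1$ replaces $\LL$ in Eq.~(\ref{F7}) by $\ln(2\omega_c/\mu)-139/105$. Thus
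\begin{equation}
c_i=8-\frac{4\pi^2}{3}+\frac\eta6+\frac{139}{105}\lambda .
\label{c}
\end{equation}

In the condensate term, Eq.~(\ref{powers}) replaces $\LL$ by $\ln(2\omega_c/\mu)-25/12$. It replaces $\zeta^\nu$ by $\langle\zeta^\nu\rangle=24/[\Gamma(1-\nu)\Gamma(5+\nu)]$. The function $U$ is analytic for $|\arg\zeta|<\pi$, and at $\zeta=-1$ it grows at most as $(1+\zeta)^{-2}$ times logarithms. Its Mellin integral against this weight therefore converges. Closing the contour applies the rule term by term to the series at $\zeta=0$. From Eqs.~(\ref{w0}) and (\ref{w1}),
\begin{align*}
U={}&\left\{\frac{28-4\ell}{3}+4\ln(1+\zeta)-\frac{2\eta}{9}(3+2\ell+\ell^2)\right\}\ln\zeta\\
&+\frac2\zeta+\frac{4\pi^2}{3}-3-\frac{2\eta}{3}\left(\frac1\zeta-\frac12\right)+\dots
\end{align*}
The omitted terms are positive integer powers of $\zeta$, whose averages vanish. We have $\langle1/\zeta\rangle=4$, $\langle\ln\zeta\rangle=-25/12$, and $\langle\zeta^n\ln\zeta\rangle=24(-1)^n(n-1)!/(n+4)!$ for $n\ge1$. Summing over $n$ gives
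\[
\langle(\ell-1)\ln\zeta\rangle=\frac14,\qquad
\langle(\ell^2-1)\ln\zeta\rangle=\frac7{12},\qquad
\langle\ln(1+\zeta)\ln\zeta\rangle=\frac{205}{144}-\frac{\pi^2}{6}.
\]
Consequently
\begin{equation}
d_i=8-\frac{4\pi^2}{3}+\frac\eta6+\frac{25}{12}\lambda+\langle U\rangle,\qquad
\langle U\rangle=\frac{2\pi^2}{3}-\frac{227}{36}+\frac{11\eta}{54}.
\label{d}
\end{equation}
Setting $\eta=-3$ and $\eta=1$ in Eqs.~(\ref{c}) and (\ref{d}) completes the derivation of Eqs.~(\ref{result}) and (\ref{table}).

\subsection{Comparison with the dimension-six calculations}

The functions $w_0$ and $w_1$ also determine the dimension-six correlators. These were obtained in Refs.~\cite{GKMP,KLR} by reduction to master integrals, so they test our calculation.

For the $(V-A)\otimes(V-A)$ operator, $\eta=-3$ and $F_6=9/2-4\pi^2/3$. In a scheme that reduces $\gamma_\mu\gamma_\nu\gamma_\rho\otimes\gamma_\mu\gamma_\nu\gamma_\rho$ to $(16+a_2\ep)\,\gamma_\mu\otimes\gamma_\mu$, one has $G=12+(a_2+2)\ep$. The pole in Eq.~(\ref{H6}) then changes $F_6$ to
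\[
4-\frac{a_2}{4}-\frac{4\pi^2}{3}.
\]
This is $r_{\tilde Q_1}/2$ in Eq.~(40) of Ref.~\cite{KLR}. For $a_2=-4$ it is Eq.~(3.19) of Ref.~\cite{GKMP}.

For the scalar operator the relevant combination is $\frac32F_6|_{\eta=1}-\frac12F_6|_{\eta=-3}$. For $x=\omega_2/\omega_1\le1$, Eq.~(\ref{density}) turns it into
\[
\frac{51}{2}-\frac{4\pi^2}{3}+6\ln\frac{\mu^2}{4\omega_1\omega_2}+x^2-8x+6\ln x .
\]
This equals $r_{\tilde Q_2}$ of Ref.~\cite{KLR}, apart from the scheme-dependent rational constant.

For the condensate term at $\eta=-3$, the density of $\tau_2^{-3}\bar w+(1\leftrightarrow2)$ is
\[
-2\omega_1\left\{(1+x)(x+x^{-1}-3)\ln(1-x)+1+x^2\right\}.
\]
It agrees with the double discontinuity that we obtain from the correlator in Eq.~(3.29) of Ref.~\cite{GKMP}. It differs from Eq.~(3.30) of the arXiv version of that paper, in which the logarithm has the opposite sign and the polynomial is absent.

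Finally, Ref.~\cite{KLR} evaluates the perturbative density at $\omega_1=\omega_2=\bar\Lambda$ instead of integrating it. For the derivative operators, Eq.~(\ref{density}) then replaces $\LL$ by $\ln(2\bar\Lambda/\mu)-21/20$. With $\bar\Lambda=0.67$ GeV this gives $B_2(1.5\ {\rm GeV})=0.93$, compared with $0.94$ from Eq.~(\ref{result}).

\begin{thebibliography}{99}
\bibitem{Browder} T.E. Browder, \emph{Two topics in particle-antiparticle mixing}, arXiv preprint (May 1996); T.E. Browder and S. Pakvasa, \emph{Phys. Rev.} {\bf D52} (1995) 3123.
\bibitem{NRSS} U. Nierste, P. Reeck, V. Shtabovenko and M. Steinhauser, arXiv:2512.07949.
\bibitem{BBD} M. Beneke, G. Buchalla and I. Dunietz, \emph{Phys. Rev.} {\bf D54} (1996) 4419.
\bibitem{LN} A. Lenz and U. Nierste, \emph{JHEP} {\bf 06} (2007) 072.
\bibitem{HPQCD} C.T.H. Davies et al. (HPQCD Collaboration), arXiv:1910.00970.
\bibitem{MPP} T. Mannel, B.D. Pecjak and A.A. Pivovarov, \emph{Eur. Phys. J.} {\bf C71} (2011) 1607, hep-ph/0703244.
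\bibitem{GKMP} A.G. Grozin, R. Klein, T. Mannel and A.A. Pivovarov, arXiv:1606.06054.
\bibitem{KLR} M. Kirk, A. Lenz and T. Rauh, \emph{JHEP} {\bf 12} (2017) 068, arXiv:1711.02100.
\bibitem{LDM} J. Lin, W. Detmold and S. Meinel, arXiv:2404.16191.
\bibitem{HN} A. Hovhannisyan and U. Nierste, arXiv:2511.17759.
\bibitem{BS} M. Beneke and V.A. Smirnov, \emph{Nucl. Phys.} {\bf B522} (1998) 321.
\bibitem{KM} S. Kr\"ankl and A. Manashov, \emph{Phys. Lett.} {\bf B703} (2011) 519.
\end{thebibliography}

\end{document}
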